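\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\err}{\mathcal{E}}

\begin{document}

\title{The stochastic mesh method for general Markov models:\\ Exact rates and the critical number of paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We analyze the Broadie--Glasserman mesh estimator for Bermudan options in an arbitrary Markov model with transition densities. For a fixed number of exercise dates we determine the exact order of the worst-case error in terms of the likelihood ratio between consecutive states. This gives necessary and sufficient conditions for consistency and for the Monte Carlo rate. We also identify what the method computes when the mesh is too small, locate its sharp threshold in the high-dimensional Black--Scholes model, and show that for bounded likelihood ratios the critical number of paths is logarithmic in the number of dates.
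\end{abstract}

\section{Introduction}

An early exercise right on many assets leads to a dynamic program that cannot be solved on a regular grid. Simulation replaces the grid by a sample of paths, and the conditional expectations in the program must then be estimated from that sample.

The stochastic mesh method of Broadie and Glasserman \cite{BG} does this by reweighting. The continuation value at a node is a weighted sum over all nodes of the next date, with weights computed from the transition density. No basis functions have to be chosen. With $N$ paths and $m$ dates, the work is of order $mN^2$.

Broadie and Glasserman \cite{BG} showed that the estimator is biased high and that it converges under moment conditions. Avramidis and Matzinger \cite{AM} bounded the error probability, again under moment conditions, and observed a large and slowly decaying bias in experiments. Agarwal and Juneja \cite{AJ} compared the convergence rate with that of regression, and Kusuoka and Morimoto \cite{KM} treated H\"ormander type diffusions. The closest work to ours is that of Belomestny, Kaledin and Schoenmakers \cite{BKS}. For a truncated version of the method they bound the mean error by a multiple of $m(1+F)/\sqrt N$, where $F^2$ is a truncated second moment of the likelihood ratio. They point out that a complete convergence and complexity analysis of the mesh method is missing. Belomestny, Schoenmakers and Zorina \cite{BSZ} have since obtained bounds for a variant that solves Markov decision problems. These results give sufficient conditions. They leave open what the true rate in a given model is, and how many paths are necessary.

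We answer both questions for every model with atomless transition densities, in the worst case over bounded payoffs. The upper and lower bounds involve the same explicit functional of the model, and they differ by at most an absolute constant times $m$. No truncation, smoothness or moment condition is needed. The resulting sample size criterion is an analogue of the one that Chatterjee and Diaconis \cite{CD} found for importance sampling.

Section~\ref{se:mesh} describes the method and two of its known properties. Section~\ref{se:rate} contains the main result and applies it to the Black--Scholes, Meixner and variance Gamma models. In Section~\ref{se:small} we show that a mesh which is too small prices a different contract, whose holder sees part of the future. Finally, Section~\ref{se:many} lets the number of dates grow and replaces the factor $m$ by $\sqrt{\log m}$ when the likelihood ratios are bounded.

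\section{The mesh and the likelihood ratio}\label{se:mesh}

Let $X_0=x_0,X_1,\dots,X_m$ be a Markov chain on a standard Borel space. We write $\mu_k$ for the law of $X_k$ and $P_kf(x)=\E[f(X_{k+1})\mid X_k=x]$. Given discounted payoffs $g_k\ge0$, the value functions are
\[
V_m=g_m,\qquad V_k=\max\{g_k,P_kV_{k+1}\},\qquad 0\le k<m,
\]
and the option price is $V_0=V_0(x_0)$.

\begin{assumption}[Densities]\label{A}
The law of $(X_k,X_{k+1})$ has a density $\ell_k$ with respect to $\mu_k\otimes\mu_{k+1}$.
\end{assumption}

This is assumed throughout. If the chain has transition densities $p_k$, then $\ell_k(x,y)$ is $p_k(x,y)$ divided by the density of $X_{k+1}$ at $y$. Note that $\ell_k$ integrates to one in either variable, almost everywhere. The \emph{likelihood ratio} along the path is
\[
L_k=\ell_k(X_k,X_{k+1}).
\]
Thus $L_0=1$, and $\E\log L_k$ is the mutual information of two consecutive states. The next assumption is needed only for lower bounds.

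\begin{assumption}[No atoms]\label{B}
The laws $\mu_1,\dots,\mu_m$ have no atoms.
\end{assumption}

Now simulate $N\ge2$ independent paths $X^1,\dots,X^N$. The average density weights of \cite{BG} are
\[
A_k(i,j)=\alpha_{ki}(X^j_{k+1}),\qquad
\alpha_{ki}(y)=\frac{\ell_k(X_k^i,y)}{\sum_{l=1}^N\ell_k(X_k^l,y)},
\]
with $0/0=0$. In multiple importance sampling this choice is called the balance heuristic \cite{VG}. Almost surely
\begin{equation}\label{eq:col}
\sum_{i=1}^NA_k(i,j)=1,
\end{equation}
whereas the sums over $j$ are random. The algorithm sets $\hat V_m(i)=g_m(X_m^i)$ and
\[
\hat V_k(i)=\max\Bigl\{g_k(X_k^i),\ \sum_{j=1}^NA_k(i,j)\hat V_{k+1}(j)\Bigr\}.
\]
The value $\hat V_0=\hat V_0(i)$ does not depend on $i$. Unless stated otherwise, payoffs take values in $[0,1]$. Our object is the worst-case error
\[
\err(N)=\sup_{0\le g_0,\dots,g_m\le1}\E|\hat V_0-V_0|.
\]
Table~\ref{ta} lists some consequences of the results below. In its first five lines the dates are equally spaced with step $h$, and $m\ge2$ is fixed.

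\begin{table}[ht]
\centering
\caption{Rates and critical numbers of paths}\label{ta}
\begin{tabular}{lll}
\hline
Model & Limit & Result\\
\hline
Black--Scholes & $N\to\infty$ & $\err\asymp N^{-1/2}$\\
Meixner & $N\to\infty$ & $\err\asymp N^{-1/2}$\\
Variance Gamma, $h>\nu/4$ & $N\to\infty$ & $\err\asymp N^{-1/2}$\\
Variance Gamma, $h<\nu/4$ & $N\to\infty$ & $\err\asymp N^{-2h/\nu}$\\
Black--Scholes, $d$ assets & $d\to\infty$ & threshold $N=m^{d/2}e^{O(\sqrt d)}$\\
Class of chains with $L_k\le2$ & $m\to\infty$ & threshold $N\asymp\log m$\\
\hline
\end{tabular}
\end{table}

Let $\F_k$ be generated by all paths up to date $k$, and write $\E_k$ and $\PP_k$ for conditioning on it. When $k$ is fixed we omit it from $\ell,L,A,\alpha,P$, and we put $Y^j=X^j_{k+1}$ and $\ell_{ij}=\ell(X_k^i,Y^j)$. We use two known facts. The first comes from \cite{BG}.

\begin{lemma}\label{le:unb}
If $f$ is a bounded or nonnegative function, possibly depending on $\F_k$, then
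\begin{equation}\label{eq:unb}
\E_k\sum_jA(i,j)f(Y^j)=\E_kf(Y^i).
\end{equation}
Moreover, $\E\hat V_0\ge V_0$.
\end{lemma}

\begin{proof}
The left-hand side of (\ref{eq:unb}) equals
\[
\int\alpha_i(y)f(y)\sum_j\ell(X_k^j,y)\,\mu_{k+1}(dy)=\int f(y)\ell(X_k^i,y)\,\mu_{k+1}(dy).
\]
Backward induction with Jensen's inequality then gives $\E_k\hat V_k(i)\ge V_k(X_k^i)$.
\end{proof}

The second fact is the $L^1$ error recursion on which the analysis in \cite{BKS} is based. We state it for functionals that may depend on the whole path. A superscript $i$ means evaluation on the $i$th path.

\begin{lemma}\label{le:rec}
Let $F_m=g_m(X_m)$ and $F_k=\max\{g_k(X_k),C_k\}$, where the $C_k$ are bounded functionals of the path and $C_0$ is deterministic. Then
\[
\E|\hat V_0-F_0|\le\sum_{k=0}^{m-1}\E\Bigl|\sum_jA_k(1,j)F^j_{k+1}-C_k^1\Bigr|.
\]
\end{lemma}

\begin{proof}
We have
\[
|\hat V_k(i)-F_k^i|\le\sum_jA_k(i,j)|\hat V_{k+1}(j)-F_{k+1}^j|
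+\Bigl|\sum_jA_k(i,j)F^j_{k+1}-C_k^i\Bigr|.
\]
Average over $i$, use (\ref{eq:col}) and the exchangeability of the paths, and sum over $k$.
\end{proof}

\section{Fixed number of dates: The exact rate}\label{se:rate}

\subsection{Main result and first steps of the proof}

Define $s_k(x)$ as the solution $s\in(0,1]$ of
\begin{equation}\label{eq:s}
s=\E\Bigl[\min\Bigl\{1,\frac{L_k}{Ns}\Bigr\}\Bigm|X_k=x\Bigr].
\end{equation}
It exists and is unique, because the right-hand side is continuous, nonincreasing, at most one, and tends to one as $s\to0$. Put
\[
\sigma_k(N)=\E s_k(X_k).
\]

\begin{theorem}\label{th:main}
There are absolute constants $c_1,c_2>0$ such that, for every chain satisfying Assumption~\ref{A} and every $N\ge2$,
\[
\err(N)\le c_2\sum_{k=0}^{m-1}\sigma_k(N).
\]
If Assumption~\ref{B} holds as well, then
\[
\err(N)\ge\sup_{0\le g_0,\dots,g_m\le1}(\E\hat V_0-V_0)\ge c_1\max_{0\le k<m}\sigma_k(N).
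\]
\end{theorem}

For fixed $m$, the number of paths needed for accuracy $\varepsilon$ is thus found by inverting $\max_k\sigma_k(N)$. Before the proof we draw some consequences. Put
\[
r_k=\E\min\{1,L_k/N\},\qquad \chi_k(x)=\E[L_k\mid X_k=x].
\]
From (\ref{eq:s}) we get, for every $t>0$,
\begin{equation}\label{eq:compare}
r_k\le\sigma_k\le t+\E\min\{1,L_k/(Nt)\}.
\end{equation}
The choice $t=\sqrt{r_k}$ yields $r_k\le\sigma_k\le2\sqrt{r_k}$.

\begin{corollary}\label{co:crit}
Let $m$ be fixed.
\begin{enumerate}
\item[(i)] For a fixed chain and any integrable payoffs $g_k\ge0$, we have $\E|\hat V_0-V_0|\to0$ as $N\to\infty$.
\item[(ii)] Along any sequence of chains satisfying Assumption~\ref{B}, with any mesh sizes $N$, we have $\err(N)\to0$ if and only if $L_k/N\to0$ in probability for every $k$.
\item[(iii)] For a fixed chain satisfying Assumption~\ref{B}, we have $\err(N)=O(N^{-1/2})$ if and only if $\E\sqrt{\chi_k(X_k)}<\infty$ for every $k$. In that case $\err(N)\asymp N^{-1/2}$.
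\end{enumerate}
\end{corollary}

\begin{proof}
Part (ii), and part (i) for bounded payoffs, follow from $r_k\le\sigma_k\le2\sqrt{r_k}$. By (\ref{eq:col}), replacing $g_k$ with $\min\{g_k,B\}$ changes $\hat V_0$ in $L^1$ by at most $\sum_k\E(g_k(X_k)-B)^+$. The same bound holds for $V_0$, and (i) follows.

For (iii), note that $t=\sqrt Ns_k(x)$ solves $t=\E[\min\{\sqrt N,L_k/t\}\mid X_k=x]$. Hence $t$ increases with $N$ and satisfies $t^2\le\chi_k(x)$. By Fatou's lemma its limit is $\sqrt{\chi_k(x)}$. Monotone convergence gives
\begin{equation}\label{eq:limit}
\sqrt N\,\sigma_k(N)\uparrow\E\sqrt{\chi_k(X_k)}.
\end{equation}
Finally, $\sigma_0(N)=N^{-1/2}$.
\end{proof}

Both halves of Theorem~\ref{th:main} require control of the denominator of the weights. Fix $k$ and put
\[
r(y)=\int\ell(x,y)\min\{1,\ell(x,y)/N\}\,\mu_k(dx),
\]
so that $\E r(X_{k+1})=r_k$.

\begin{lemma}\label{le:den}
Let $T_n$ be a sum of $n\le N$ independent copies of $\ell(X_k,y)$. For $\mu_{k+1}$-almost every $y$,
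\[
\PP[T_n>2N]\le2r(y),\qquad \PP[T_{N-1}<N/8]\le64\,r(y).
\]
\end{lemma}

\begin{proof}
Write $Z=\ell(X_k,y)$ and $Z'=Z\one_{\{Z\le N\}}$. Then
\[
\PP[Z>N]\le r(y)/N,\qquad 1-r(y)\le\E Z'\le1,\qquad \E Z'^2\le Nr(y).
\]
So the sum $T_n'$ of the truncated variables has mean at most $N$ and variance at most $N^2r(y)$. It differs from $T_n$ with probability at most $r(y)$. Chebyshev's inequality gives the first bound. For the second we may assume $r(y)\le1/2$. Then $\E T'_{N-1}\ge N/4$, and Chebyshev's inequality applies again.
\end{proof}

\subsection{The upper bound}

For a function $0\le f\le1$ write $\hat Pf=\sum_jA(1,j)f(Y^j)$. By Lemma~\ref{le:rec} with $C_k=P_kV_{k+1}(X_k)$, it suffices to show that
\begin{equation}\label{eq:onestep}
\E|\hat Pf-Pf(X_k^1)|\le181\,\sigma_k.
\end{equation}
Put $s=s_k(X_k^1)$, $\alpha'=\min\{\alpha_1,s\}$ and $u=\E_k\min\{1,A(1,1)/s\}$. Applying (\ref{eq:unb}) twice, we find
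\begin{align*}
\E_k\sum_j\alpha'(Y^j)^2&\le\E_k\sum_jA(1,j)\alpha'(Y^j)=su,\\
\E_k\sum_j(\alpha_1-\alpha')(Y^j)&\le\PP_k[A(1,1)>s]\le u.
\end{align*}
Given $\F_k$, the $Y^j$ are independent and $\hat Pf$ has mean $Pf(X_k^1)$. We bound the centered part belonging to $\alpha'$ in $L^2$ and the centered remainder in $L^1$. This gives
\[
\E_k|\hat Pf-Pf(X_k^1)|\le\sqrt{su}+2u\le\tfrac12s+\tfrac52u.
\]
Now $A(1,1)=\ell_{11}/(\ell_{11}+T)$ with $T=\sum_{l\ge2}\ell_{l1}$. Given the first path, $T$ has the law of $T_{N-1}$ for $y=Y^1$. Lemma~\ref{le:den} and (\ref{eq:s}) show that
\[
\E u\le64\,r_k+\E\min\Bigl\{1,\frac{8\ell_{11}}{Ns}\Bigr\}\le72\,\sigma_k,
\]
and (\ref{eq:onestep}) follows.

\subsection{The lower bound}

Fix $k$ and let $S=(\sum_jA(1,j)^2)^{1/2}$. We first bound the bias by $\E S$ from below, and then compare $\E S$ with $\sigma_k$.

Take $g_{k+1}=f$ and $g_k=Pf$, and let all other payoffs vanish. Then $V_0=\E Pf(X_k)$. By (\ref{eq:col}) we have $\hat V_0=N^{-1}\sum_i\hat V_k(i)$. Hence
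\begin{equation}\label{eq:bias}
\E\hat V_0-V_0=\E(\hat Pf-Pf(X_k^1))^+=\tfrac12\E|\hat Pf-Pf(X_k^1)|.
\end{equation}
By Assumption~\ref{B}, the state space can be split into $n$ cells of equal $\mu_{k+1}$-measure. Let $e$ be a function that takes independent random signs on the cells, and put $f=(1+e)/2$. Since $e$ is symmetric, the average of (\ref{eq:bias}) over the signs is at least $\frac14\E|\hat Pe-Pe(X_k^1)|$.

Let $n\to\infty$. The mean square of $Pe(x)$ over the signs is at most the largest transition probability from $x$ into a cell, and this tends to zero by absolute continuity. With probability tending to one, the points $Y^j$ lie in different cells. In that case Khintchine's inequality shows that the average of $|\hat Pe|$ is at least $S/\sqrt3$. Therefore
\begin{equation}\label{eq:khin}
\sup_g(\E\hat V_0-V_0)\ge\frac{\E S}{4\sqrt3}.
\end{equation}

It remains to prove $\sigma_k\le224\,\E S$. The conditional mean of $T$ given the first path is $N-1$. So Jensen's inequality yields
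\begin{equation}\label{eq:diag}
\E S\ge\E A(1,1)\ge\E\frac{L}{L+N}\ge\frac{r_k}2.
\end{equation}
For $j\ge2$ put $w_j=\min\{1,\ell_{1j}/N\}$ and
\[
G_j=\Bigl\{\ell_{jj}\le N,\ \sum_{l\ne1,j}\ell_{lj}\le2N\Bigr\}.
\]
On $G_j$ we have $A(1,j)\ge w_j/4$. Lemma~\ref{le:den} gives $\PP[G_j^c]\le3r_k$. Since $X_k^1$ is independent of $(Y^j,G_j)$, we also have $\E[w_j\one_{G_j^c}]\le\PP[G_j^c]/N$. With $|\cdot|$ the Euclidean norm, the triangle inequality and (\ref{eq:diag}) imply
\begin{equation}\label{eq:w}
\E|w|\le4\,\E S+3r_k\le10\,\E S.
\end{equation}

Next we condition on $X_k^1=x$ and claim that, with $s=s_k(x)$,
\begin{equation}\label{eq:orlicz}
s\le22\,\E[\,|w|\mid X_k^1=x]+2\,\PP[L>N\mid X_k=x].
\end{equation}
This is a simple instance of the comparison between norms of independent variables and Orlicz norms (cf.\ \cite{JS}), and we prove it directly. We may assume that the last probability is at most $s/2$. Under the conditioning, the $n=N-1$ variables $v_j=w_j/s$ are independent and identically distributed, and (\ref{eq:s}) gives
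\[
\sum_j\E[v_j\min\{1,v_j\}]\ge\frac{N-1}{Ns}\,
\E\Bigl[\min\Bigl\{1,\frac L{Ns}\Bigr\}\one_{\{L\le N\}}\Bigm|X_k=x\Bigr]\ge\frac14.
\]
There are two cases. Suppose first that $Z=\sum_jv_j^2\one_{\{v_j\le1\}}$ has mean $z\ge1/8$. Then $\E Z^2\le z^2+z\le9z^2$, and H\"older's inequality yields
\[
\E|v|\ge\E\sqrt Z\ge z^{3/2}(\E Z^2)^{-1/2}\ge1/9.
\]
Otherwise $\sum_j\E[v_j\one_{\{v_j>1\}}]\ge1/8$. Put $p=\PP[v_2>1]$. If $np\ge1$, then some $v_j$ exceeds one with probability at least $1-1/e$. If $np<1$, then the events on which exactly one $v_j$ exceeds one give
\[
\E|v|\ge(1-p)^{n-1}/8\ge1/(8e).
\]
In all cases $\E|v|\ge1/22$, which proves (\ref{eq:orlicz}).

Integrating (\ref{eq:orlicz}) and using (\ref{eq:diag}) and (\ref{eq:w}), we arrive at $\sigma_k\le220\,\E S+2r_k\le224\,\E S$. Together with (\ref{eq:khin}), this finishes the proof of Theorem~\ref{th:main}.

\subsection{Rates in the Black--Scholes case}

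Consider $d$ assets with a nonsingular covariance matrix, observed at the dates $kh$. The likelihood ratio is unchanged if a bijection is applied to the state at each date. We may therefore take $X_k$ to be a random walk with standard Gaussian steps in $\mathbb R^d$. Two Gaussian integrals give
\[
\chi_k(x)=\Bigl(\frac{k+1}{\sqrt{2k+1}}\Bigr)^d\exp\Bigl(\frac{|x|^2}{2k+1}\Bigr),
\qquad \E\sqrt{\chi_k(X_k)}=(2k+1)^{d/4}.
\]
By Theorem~\ref{th:main} and (\ref{eq:limit}),
\[
c_1(2m-1)^{d/4}\le\liminf_{N\to\infty}\sqrt N\,\err(N),\qquad
\sup_N\sqrt N\,\err(N)\le c_2m(2m-1)^{d/4}.
\]
For comparison, the untruncated second moment criterion leads to the constant $(\E L_{m-1})^{1/2}=m^{d/2}$.

\subsection{Rates in the Meixner and variance Gamma cases}

Let the log-price be a Meixner process \cite{Sch}, or a variance Gamma process whose Gamma clock has variance $\nu$ per unit time \cite{MCC}. The dates are again $kh$, and the drift can be removed. We need the following standard properties of the density $f_t$ at time $t$.

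It is positive, and continuous away from zero. As $|z|\to\infty$, we have $f_t(z)\asymp|z|^{q_t}w(z)$, where $q_t>-1$ and $w(z)=e^{\theta z-\lambda|z|}$, with $|\theta|<\lambda$ independent of $t$. The Meixner density is also continuous at zero. In the variance Gamma case $q_t=t/\nu-1$. Near zero this density is of order $|z|^{2t/\nu-1}$ if $t<\nu/2$, of order $\log(1/|z|)$ if $t=\nu/2$, and of order one otherwise.

\begin{proposition}\label{pr:levy}
Fix $m\ge2$. In the Meixner model, and in the variance Gamma model with $h>\nu/4$, we have $\err(N)\asymp N^{-1/2}$. In the variance Gamma model with $h<\nu/4$, we have $\err(N)\asymp N^{-2h/\nu}$.
\end{proposition}

\begin{proof}
Here $c$ stands for positive constants that depend on the model and on $m$. Let $k\ge1$ and $Z=X_{k+1}-X_k$. We have $f_t(y)\ge c\,w(y)/(1+|y|)$ and $w(x+z)\ge w(x)w(z)$. Hence
\[
L_k\le c\,\zeta\xi,\qquad
\zeta=\frac{f_h(Z)(1+|Z|)}{w(Z)},\qquad \xi=\frac{1+|X_k|}{w(X_k)}.
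\]
The two factors are independent, and $\E\xi^\gamma<\infty$ for $0<\gamma<1$. In the first two cases $f_h$ is square integrable, so that $\E\zeta<\infty$. Then $\chi_k(X_k)\le c\,\xi$, and Corollary~\ref{co:crit}(iii) applies.

In the last case put $a=2h/\nu<1/2$ and $\gamma=a/(1-a)<1$. From $\zeta\le c(|Z|^{a-1}+|Z|)$ we get $\PP[\zeta>t]\le ct^{-\gamma}$. By independence, $\PP[L_k>t]\le ct^{-\gamma}$, and so $\E\min\{1,L_k/t\}\le ct^{-\gamma}$. Taking $t=N^{-a}$ in (\ref{eq:compare}) yields $\sigma_k\le cN^{-a}$.

Conversely, if $X_1=x\in[1,2]$ and $|Z|\le1/2$, then $L_1\ge c|Z|^{a-1}$. So $s=s_1(x)$ satisfies
\[
s\ge\PP[L_1>Ns\mid X_1=x]\ge c\min\{1,(Ns)^{-\gamma}\}.
\]
This gives $s\ge cN^{-a}$, and thus $\sigma_1\ge cN^{-a}$. Now apply Theorem~\ref{th:main}.
\end{proof}

\section{Small meshes and convergence to a wrong limit}\label{se:small}

Corollary~\ref{co:crit}(ii) says that the method fails for some payoffs unless $N$ exceeds the typical likelihood ratio. We now describe the failure for each individual payoff. Define, along a single path, $\tilde V_m=g_m(X_m)$ and
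\begin{equation}\label{eq:tilde}
\tilde V_k=\max\Bigl\{g_k(X_k),\ \one_{\{L_k>N\}}\tilde V_{k+1}
+\E\bigl[\one_{\{L_k\le N\}}\tilde V_{k+1}\mid X_k\bigr]\Bigr\}.
\end{equation}
Transitions with $L_k\le N$ are averaged as they should be, while the others are seen in advance. The number $\tilde V_0$ is deterministic, since $L_0=1$.

\begin{theorem}\label{th:small}
For all payoffs with values in $[0,1]$ and all $1\le K\le N$,
\[
\E|\hat V_0-\tilde V_0|\le2^m\Bigl(3K^{-1/2}+2\max_{0\le k<m}\PP[N/K<L_k\le NK]\Bigr).
\]
\end{theorem}

\begin{proof}
By induction, $\tilde V_{k+1}$ is a function of $X_{k+1},\dots,X_m$ that is bounded by $B=2^{m-k-1}$. We apply Lemma~\ref{le:rec} and split $\sum_jA(1,j)\tilde V_{k+1}^j$ into three sums $\Sigma_1,\Sigma_2,\Sigma_3$. They correspond to
\[
\ell_{1j}\le N/K,\qquad N/K<\ell_{1j}\le N,\qquad \ell_{1j}>N.
\]
Conditioning first on $\F_{k+1}$ and then using (\ref{eq:unb}), we see that $\E_k[\Sigma_1+\Sigma_2]$ is the conditional expectation in (\ref{eq:tilde}), evaluated on the first path.

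Given $\F_k$, the terms of $\Sigma_1$ are independent. By (\ref{eq:unb}), its conditional variance is at most $B^2\E_k[A(1,1)\one_{\{\ell_{11}\le N/K\}}]$. The law of $(X_k^1,\dots,X_k^N,Y^1)$ has density $\ell(x_1,y)$ with respect to $\pi=\mu_k^{\otimes N}\otimes\mu_{k+1}$. By symmetry,
\[
\E[A(1,1)\one_{\{\ell_{11}\le N/K\}}]\le\frac NK\int\frac{\ell(x_1,y)}{\sum_l\ell(x_l,y)}\,d\pi\le\frac1K.
\]
Hence $\E|\Sigma_1-\E_k\Sigma_1|\le BK^{-1/2}$. The second sum is nonnegative, so that
\[
\E|\Sigma_2-\E_k\Sigma_2|\le2B\,\PP[N/K<L\le N].
\]

Once more by (\ref{eq:unb}), the weights in $\Sigma_3$ have total expectation $\PP[L>N]$. Those with $j\ne1$ therefore have total expectation $\E[(1-A(1,1))\one_{\{\ell_{11}>N\}}]$. Since $1-A(1,1)\le T/\ell_{11}$, and $T$ has conditional mean $N-1$, we obtain
\begin{align*}
\E\bigl|\Sigma_3-\one_{\{\ell_{11}>N\}}\tilde V_{k+1}^1\bigr|
&\le2B\,\E[(1-A(1,1))\one_{\{\ell_{11}>N\}}]\\
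&\le2B\bigl(K^{-1}+\PP[N<L\le NK]\bigr).
\end{align*}
Add the three bounds and sum over $k$.
\end{proof}

In high dimension $\log L_k$ is typically spread over a long interval, and the error term in Theorem~\ref{th:small} is then small. For $1\le j<m$, let $V_0^{(j)}$ be the price of the following contract. It can be exercised for $g_k(X_k)$ at the dates $k<j$. If it is not, it pays the lookback amount $\max_{k\ge j}g_k(X_k)$.

\begin{corollary}\label{co:dim}
In the Black--Scholes model with $m\ge2$ fixed, let the number $d$ of assets tend to infinity, and let $N=N(d)$.
\begin{enumerate}
\item[(i)] We have $\err(N)\to0$ if and only if
\[
\frac{\log N-\frac d2\log m}{\sqrt d}\to\infty.
\]
\item[(ii)] Suppose that $N\to\infty$ and $N^{2/d}\to\beta\in[1,m)$, where $\beta\notin\{2,\dots,m-1\}$. Put $j=\lfloor\beta\rfloor$. Then $\E|\hat V_0-V_0^{(j)}|\to0$, uniformly over payoffs with values in $[0,1]$.
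\end{enumerate}
\end{corollary}

\begin{proof}
For the Gaussian random walk,
\[
\log L_k=\frac d2\log(k+1)+\frac12\Bigl(\frac{|X_{k+1}|^2}{k+1}-|X_{k+1}-X_k|^2\Bigr).
\]
The last term is a sum of $d$ independent, identically distributed variables with mean zero and variance $k/(k+1)$. Part (i) follows from the central limit theorem and Corollary~\ref{co:crit}(ii).

In part (ii), $L_k/N$ tends in probability to zero for $k<j$ and to infinity for $k\ge j$. Theorem~\ref{th:small}, with $K\to\infty$ slowly, gives $\E|\hat V_0-\tilde V_0|\to0$. If we replace the event $\{L_k>N\}$ in (\ref{eq:tilde}) by the empty event for $k<j$ and by the sure event for $k\ge j$, the recursion computes $V_0^{(j)}$. The replacement at date $k$ costs at most $2^m\PP[L_k>N]$, respectively $2^m\PP[L_k\le N]$, in $L^1$. These errors tend to zero.
\end{proof}

In particular, if $N\to\infty$ grows only polynomially in $d$, the estimator approaches $\max\{g_0(x_0),\E\max_{k\ge1}g_k(X_k)\}$, the value under perfect foresight from the first date on.

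The threshold is not special to the Gaussian case. Consider $d$ independent copies of a chain satisfying Assumption~\ref{B}, and suppose that $I=\max_k\E\log L_k$, computed for one copy, is finite. By Corollary~\ref{co:crit}(ii) and the law of large numbers, $\err(N)\to0$ if $N\ge e^{(I+\varepsilon)d}$, and $\err(N)$ stays away from zero if $N\le e^{(I-\varepsilon)d}$.

\section{Growing number of dates: Logarithmically many paths}\label{se:many}

Lemma~\ref{le:rec} adds up the errors of all dates. For bounded likelihood ratios, the resulting bound tends to zero only if $N/m^2\to\infty$. Far fewer paths suffice. In this section $c$ denotes positive absolute constants.

\begin{theorem}\label{th:many}
Let $m\ge2$, $K\ge1$ and $N\ge640K\log m$. Then
\[
\err(N)\le c\sqrt{\frac{K\log m}{N}}+12\sum_{k=0}^{m-1}\PP[L_k>K].
\]
\end{theorem}

Thus $N/\log m\to\infty$ suffices if the $L_k$ are uniformly bounded. If only $\sup_k\E L_k^p$ is bounded for some $p>0$, it suffices that $N/(m^{1/p}\log m)\to\infty$.

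\subsection{A concentration bound}

We dominate $\hat V_0$ by a linear estimator built from the Doob decomposition of the value process. Fix $0<\varepsilon\le1$. Put
\[
W_k=(V_k+\varepsilon)/2\in[0,1],\qquad a_k=W_k-P_kW_{k+1}\ge0,\qquad a_m=W_m.
\]
Define $U_m(i)=a_m(X_m^i)$ and
\[
U_k(i)=a_k(X_k^i)+\sum_jA_k(i,j)U_{k+1}(j).
\]
Finally, let $\psi(w)=2(1+2w-w^2)$ and $H(\theta,w)=-\theta w+\theta^2\psi(w)$. On $[0,1]$ the function $\psi$ increases from $2$ to $4$.

\begin{lemma}\label{le:exp}
If $\theta_1,\dots,\theta_N\in[0,1/8]$ are $\F_k$-measurable, then
\[
\E_k\exp\Bigl(-\sum_i\theta_iU_k(i)\Bigr)\le\exp\sum_iH\bigl(\theta_i,W_k(X_k^i)\bigr).
\]
\end{lemma}

\begin{proof}
The case $k=m$ is clear. For the induction step put
\[
\bar\theta_j=\sum_iA(i,j)\theta_i,\qquad w_j=W_{k+1}(Y^j),\qquad \bar w_j=\E_kw_j.
\]
By (\ref{eq:col}) we have $\bar\theta_j\in[0,1/8]$. The induction hypothesis and conditional independence bound the left-hand side by
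\[
\prod_j\exp\bigl(H(\theta_j,\bar w_j)-\theta_ja_k(X_k^j)\bigr)\prod_j\E_ke^{D_j},
\qquad D_j=H(\bar\theta_j,w_j)-H(\theta_j,\bar w_j).
\]
Since $\psi$ is increasing, the first product is at most the right-hand side of the lemma. We show that the second is at most one.

Multiplying (\ref{eq:unb}) by $\theta_i$ and summing over $i$, we get $\sum_j\E_k[(\theta_j-\bar\theta_j)f(Y^j)]=0$. We apply this with $f(Y^j)=w_j$ and with $f(Y^j)=\bar\theta_j\psi(w_j)$. The result is
\begin{align*}
\sum_j\E_kD_j&=\sum_j\E_k\bigl[\theta_j^2(\psi(w_j)-\psi(\bar w_j))-(\theta_j-\bar\theta_j)^2\psi(w_j)\bigr]\\
&\le-2\sum_j\E_k\bigl[\theta_j^2(w_j-\bar w_j)^2+(\theta_j-\bar\theta_j)^2\bigr].
\end{align*}
On $[0,1/8]\times[0,1]$ we have $|\partial_\theta H|\le1$ and $|\partial_wH|\le\theta$. Hence
\[
|D_j|\le|\theta_j-\bar\theta_j|+\theta_j|w_j-\bar w_j|\le1/4.
\]
It follows that $\sum_j\E_k[D_j+D_j^2]\le0$. Now use $e^x\le1+x+x^2$ for $|x|\le1$.
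\end{proof}

\subsection{Proof of Theorem~\ref{th:many}}

Put $\kappa=8K/N$ and $\varepsilon=(80\kappa\log m)^{1/2}\le1$. Fix $k<m$, and let
\[
\delta=\PP_k[A(1,1)>\kappa],\qquad \vartheta_j=\min\{A(1,j),\kappa\}.
\]
With $w_j$ and $\bar w_j$ as in the preceding proof, (\ref{eq:unb}) gives
\[
\sum_j\E_k[\vartheta_jw_j]\ge\bar w_1-\delta,\qquad \sum_j\E_k\vartheta_j^2\le\kappa.
\]
We have $U_k(1)\ge a_k(X_k^1)+\sum_j\vartheta_jU_{k+1}(j)$. Let $0\le\lambda\le1/(8\kappa)$, and apply Lemma~\ref{le:exp} at date $k+1$ with $\theta_j=\lambda\vartheta_j$. Since $e^{H(\theta,w)}\le1-\theta w+5\theta^2$ in the range considered, we obtain
\[
\E_ke^{-\lambda U_k(1)}\le\exp\bigl(-\lambda(W_k(X_k^1)-\delta)+5\lambda^2\kappa\bigr).
\]
The choice $\lambda=t/(10\kappa)$ shows that
\[
\PP_k[U_k(1)\le W_k(X_k^1)-\delta-t]\le e^{-t^2/(20\kappa)}
\]
for $0\le t\le1$. For $t>1$ this probability is zero. As $g_k\le2W_k-\varepsilon$, integration over $t\ge\varepsilon/2$ yields
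\begin{equation}\label{eq:deficit}
\E\bigl(g_k(X_k^1)-2U_k(1)\bigr)^+\le2\,\PP[A_k(1,1)>\kappa]+8\sqrt\kappa/m.
\end{equation}

To estimate the probability, put $\eta(y)=\PP[L_k>K\mid X_{k+1}=y]$. Suppose that $\eta(Y^1)\le1/2$. Given the first path, the variables $\ell_{l1}\one_{\{\ell_{l1}\le K\}}$, $l\ge2$, are independent and lie in $[0,K]$, and their sum has mean at least $N/4$. By Chernoff's bound, $T<N/8$ has conditional probability at most $e^{-N/(32K)}$. If $T\ge N/8$ and $\ell_{11}\le K$, then $A(1,1)\le\kappa$. Markov's inequality for $\eta$ therefore gives
\begin{equation}\label{eq:tail}
\PP[A_k(1,1)>\kappa]\le3\,\PP[L_k>K]+e^{-N/(32K)}.
\end{equation}

Now define $R_m=0$ and
\[
R_k(i)=\bigl(g_k(X_k^i)-2U_k(i)\bigr)^++\sum_jA_k(i,j)R_{k+1}(j).
\]
Backward induction shows that $\hat V_k\le2U_k+R_k$. We average this over $i$ at date zero and use (\ref{eq:col}). With $G=\sum_{k=0}^ma_k(X_k)$, the result is
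\[
\hat V_0\le\frac2N\sum_iG^i+\sum_{k<m}\frac1N\sum_i\bigl(g_k(X_k^i)-2U_k(i)\bigr)^+.
\]
Here $2\,\E G=V_0+\varepsilon$ and $\E G^2\le2\sum_k\E[a_k(X_k)W_k(X_k)]\le2$. By (\ref{eq:deficit}) and (\ref{eq:tail}),
\[
\E(\hat V_0-V_0)^+\le\varepsilon+2\sqrt{2/N}+8\sqrt\kappa+2me^{-N/(32K)}+6\sum_k\PP[L_k>K].
\]
The condition on $N$ implies $me^{-N/(32K)}\le e^{-N/(64K)}\le8\sqrt{K/N}$. Finally, $\E|\hat V_0-V_0|\le2\,\E(\hat V_0-V_0)^+$, because the bias is nonnegative. The theorem follows.

\subsection{Side remark: The logarithm is needed}

\begin{proposition}\label{pr:log}
There is a chain with $L_k\le2$ for all $k$ such that, for the constant payoff $g_k=1$, all $N\ge2$ and all $m$ divisible by three,
\[
\E\hat V_0-V_0\ge c\min\bigl\{1,\sqrt{(\log m)/N}\bigr\}.
\]
\end{proposition}

\begin{proof}
At the dates $3n$ the chain is in a fixed state. Let $X_{3n+1}$ be uniform on $\{0,1\}$. If $X_{3n+1}=1$, then $X_{3n+2}=1$; otherwise $X_{3n+2}$ is uniform on $\{0,1\}$. One checks that $L_k\le2$ and $V_0=1$.

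All nodes at date $3n$ have the same mesh value $v_n\ge1$. With $Z_i=\sum_jA_{3n+1}(i,j)$, relation (\ref{eq:col}) gives
\[
v_n=v_{n+1}+\frac1N\sum_i(1-v_{n+1}Z_i)^+.
\]
Suppose that $M$ paths are in state $0$ at date $3n+1$, and that $B$ of them move to state $1$. Each node in state $1$ then has $Z_i=(N-M+B)/(N-M/2)$.

Let $0<\eta\le1/12$. If $N/3\le M\le2N/3$ and $B\le M/2-\eta N$, then $Z_i\le1-\eta$ for at least $N/3$ nodes. This forces $v_0\ge v_n\ge1+\eta/3$. By the standard lower bound for binomial tails, the event has probability at least $c\exp(-\eta^2N/c)$. Take $\eta$ to be a small multiple of $\min\{1,\sqrt{(\log m)/N}\}$. The probability is then at least $c/m$. Since the $m/3$ blocks are independent, the event occurs in one of them with probability bounded away from zero.
\end{proof}

\section{Conclusion}

For a fixed number of exercise dates, the worst-case behavior of the mesh method is determined by the likelihood ratio between consecutive states. The estimator is consistent exactly when the number of paths dominates this ratio, and Theorem~\ref{th:main} gives its rate. The method is therefore subject to a curse of dimensionality, with exponent equal to the mutual information. Sharply peaked transition densities slow it down even for a single asset. The number of dates by itself is cheap: for bounded likelihood ratios, a logarithmic number of paths is critical.

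The lower bound in Theorem~\ref{th:main} concerns the worst payoff, and a particular contract may behave better. Moreover, Proposition~\ref{pr:log} shows that Theorem~\ref{th:many} is sharp for the class of chains with $L_k\le2$, not for each of its members. We have not determined the precise dependence on $m$ for an individual chain.

\end{document}
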